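\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{algorithm}{Algorithm}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Synchronization of discrete-time neutrally stable linear systems via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Tuna's theorem that one output feedback gain synchronizes every connected directed network of copies of a neutrally stable, detectable, discrete-time linear system. In a mode of the network that does not decay, the distances between the outputs of the systems obey a maximum principle on pairs of nodes, and so they vanish. The proof needs no information on the eigenvalues or powers of the coupling matrix, and no Lyapunov theory. The dual theorem follows by transposition.
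\end{abstract}

\section{Introduction}

Systems that see only a part of their neighbors' states can still come to move in unison. For linear systems in discrete time, a basic result of this kind is due to Tuna \cite[Thm.~2]{tuna08}. If the individual system is neutrally stable and detectable, then a gain computed from that system alone synchronizes any number of its copies over any fixed connected directed network. The coupling may be arbitrarily weak and need not be symmetric or balanced.

One way to reach such a result is to follow the trajectories. The proof in \cite{tuna08} passes to a rotating frame and expands the transition matrix in powers of the coupling matrix $\Lambda$. It estimates the coefficients, which are sums of products of projections, and combines the estimates with the exponential convergence of $\Lambda^{k}$. For continuous-time and time-varying systems, Tuna later used a quadratic Lyapunov function obtained from a Lyapunov equation for the coupling matrix \cite{tunact,tunatv}. A small-gain argument that allows time-varying graphs is given in \cite{zhang17}, under a matrix inequality that a connected directed network need not satisfy.

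A second way is to decompose the network along the eigenvalues of the coupling matrix, as in \cite{pecora98,fax04}. Li, Duan, and Chen \cite[Secs.~2 and 4]{li11} obtained in this way the simplest earlier proof of Tuna's theorem that we know. They quote from \cite{ren05} that $1$ is a simple eigenvalue of $\Lambda$ and that the others lie in the open unit disk. They triangularize $\Lambda$, which reduces the problem to the stability of one complex matrix for each of those other eigenvalues. They split off the stable part of that matrix, pass from detectability to observability of the remainder, and note that observability survives the feedback. Finally they verify a Lyapunov equation and quote the Lyapunov theorem for a semidefinite, observable right-hand side.

We show that the spectral theorem for $\Lambda$, the triangularization of $\Lambda$, the observability arguments, and the Lyapunov theorem can all be dropped. Take an eigenvector of the whole network whose eigenvalue has magnitude at least one. By Pythagoras' theorem, the distance between the (normalized) outputs of two systems is at most an average of the distances between the outputs of their neighbors. The largest distance therefore propagates along the arcs of the graph until both nodes of the pair are the same, where it is zero. Detectability does the rest. Beyond elementary linear algebra, we use only that the powers of a matrix decay exponentially if all its eigenvalues lie in the open unit disk \cite[Sec.~5.6]{horn85}. Even the classical consensus theorem, which both \cite{tuna08} and \cite{li11} assume in one form or another, comes out as a special case.

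The ingredients have precedents. The gain and its interpretation through an orthogonal projection are from \cite{tuna08}. Pythagoras' theorem is applied to that projection in \cite{tuna08} and, in matrix form, in \cite[Prop.~1]{li11}. Following a largest entry of an eigenvector through a graph is a classical device \cite{taussky49}, and unit bounds on local gains have been combined with stochastic weights for scalar agents \cite{lee06}. Measuring disagreement by the spread of the states is standard in consensus theory \cite{moreau05}, and our weights on pairs of nodes are those of Doeblin's coupling of two independent Markov chains \cite{lindvall92}. Our contribution is to combine these in Lemma~\ref{lem:max} and to observe that this lemma suffices.

Sections~\ref{sec:notation} and \ref{sec:problem} fix the terminology and the problem. The maximum principle is in Section~\ref{sec:pre} and the theorem in Section~\ref{sec:main}. Section~\ref{sec:dual} treats the dual problem.

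\section{Notation and definitions}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm on $\Complex^{n}$, $I$ for an identity matrix, and $\one$ for a vector of ones. A real square matrix $Q$ is {\em orthogonal} if $Q^{T}Q=I$, and a real matrix $P$ is an {\em orthogonal projection} if $P=P^{T}=P^{2}$. For complex vectors $a,\,b$ we then have $|Qa|=|a|$ and Pythagoras' identity
\begin{equation}\label{eqn:pyth}
|(I-P)a+Pb|^{2}=|(I-P)a|^{2}+|Pb|^{2}\,.
\end{equation}

We call $A\in\Real^{n\times n}$ {\em neutrally stable} if its eigenvalues lie in the closed unit disk and those on the unit circle are semisimple. For $C\in\Real^{m\times n}$, we call $(C,\,A)$ {\em detectable} if $A^{k}x\to0$ whenever $CA^{k}x=0$ for all $k\geq0$. Taking real and imaginary parts shows that it makes no difference whether $x$ ranges over $\Real^{n}$ or $\Complex^{n}$.

The graph of $\Lambda=[\lambda_{ij}]\in\Real^{p\times p}$ has nodes $1,\,\ldots,\,p$ and an arc from $i$ to $j$ whenever $\lambda_{ij}>0$. A {\em root} is a node that can be reached from every other node by following arcs. We call $\Lambda$ {\em connected} if
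\begin{enumerate}
\item[(i)] its entries are nonnegative and its diagonal entries are positive;
\item[(ii)] $\Lambda\one=\one$;
\item[(iii)] its graph has a root.
\end{enumerate}
For such $\Lambda$ there is a vector $r\in\Real^{p}$ with\footnote{Since $\Lambda-I$ is singular, $w^{T}\Lambda=w^{T}$ for some real $w\neq0$. Then $|w_{j}|\leq\sum_{i}|w_{i}|\lambda_{ij}$ for each $j$. The two sides have the same sum over $j$, so equality holds for each $j$. Take $r_{j}=|w_{j}|/\sum_{i}|w_{i}|$.}
\begin{equation}\label{eqn:r}
r^{T}\Lambda=r^{T}\,,\qquad r^{T}\one=1\,.
\end{equation}

Sequences $x_{1}(\cdot),\,\ldots,\,x_{p}(\cdot)$ {\em synchronize to} $\bar{x}(\cdot)$ if $x_{i}(k)-\bar{x}(k)\to0$ for every $i$.

\section{Problem statement}\label{sec:problem}

\subsection{Systems under study}
The network consists of the systems
\begin{equation}\label{eqn:system}
x_{i}^{+}=Ax_{i}+u_{i}\,,\qquad y_{i}=Cx_{i}\,,\qquad
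z_{i}=\sum_{j=1}^{p}\lambda_{ij}(y_{j}-y_{i})
\end{equation}
for $i=1,\,\ldots,\,p$. Here $x_{i},\,u_{i}\in\Real^{n}$, $y_{i}\in\Real^{m}$, and $x_{i}^{+}(k)=x_{i}(k+1)$. System $i$ must compute its input from $z_{i}$.

\subsection{Assumptions made}
The standing hypotheses are those of \cite{tuna08}.

\medskip\noindent
{\bf (A1)} Neutral stability of $A$.\\
{\bf (A2)} Detectability of $(C,\,A)$.

\subsection{Objectives}
We want to prove that the feedback $u_{i}=Lz_{i}$, with any gain $L$ produced by the algorithm of \cite{tuna08}, synchronizes the network for every $p$, every connected $\Lambda$, and all initial conditions. We also want the formula for the common trajectory.

\section{A preliminary result}\label{sec:pre}

We first look at networks of the form $\xi_{i}^{+}=Q\xi_{i}+QP\sum_{j}\lambda_{ij}(\xi_{j}-\xi_{i})$, in which $P\xi_{i}$ plays the role of the output. The lemma says that all outputs agree in any mode that does not decay.

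\begin{lemma}\label{lem:max}
Let $Q$ be orthogonal, $P$ an orthogonal projection, and $\Lambda$ connected. Suppose that $\mu\in\Complex$ with $|\mu|\geq1$ and complex vectors $\xi_{1},\,\ldots,\,\xi_{p}$ satisfy
\begin{equation}\label{eqn:mode}
\mu\xi_{i}=Q\xi_{i}+QP\sum_{j}\lambda_{ij}(\xi_{j}-\xi_{i})\,,\qquad i=1,\,\ldots,\,p\,.
\end{equation}
Then $P\xi_{1}=\cdots=P\xi_{p}$.
\end{lemma}

\begin{proof}
Put $\delta_{ij}:=\xi_{i}-\xi_{j}$. Subtracting the $j$th equation from the $i$th and using $\Lambda\one=\one$ gives
\[
\mu\delta_{ij}=Q\Big[(I-P)\delta_{ij}+P\sum_{s,t}\lambda_{is}\lambda_{jt}\delta_{st}\Big]\,.
\]
Since $Q$ is orthogonal and $|\mu|\geq1$, the vector in brackets is at least as long as $\delta_{ij}=(I-P)\delta_{ij}+P\delta_{ij}$. Apply \eqref{eqn:pyth} to both vectors and cancel $|(I-P)\delta_{ij}|^{2}$ to get
\[
|P\delta_{ij}|\leq\Big|P\sum_{s,t}\lambda_{is}\lambda_{jt}\delta_{st}\Big|
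\leq\sum_{s,t}\lambda_{is}\lambda_{jt}|P\delta_{st}|\,.
\]
The weights $\lambda_{is}\lambda_{jt}$ are nonnegative and sum to one. So if the pair $(i,\,j)$ maximizes $|P\delta_{ij}|$, then so does every pair $(s,\,t)$ with $\lambda_{is}\lambda_{jt}>0$. As the diagonal of $\Lambda$ is positive, we can move either node of a maximizing pair along an arc, keep the other fixed, and still have a maximizing pair. Move first one node and then the other to a root $\rho$. The maximum is thus $|P\delta_{\rho\rho}|=0$.
\end{proof}

\section{Synchronization via output feedback}\label{sec:main}

We now recall the gain of \cite{tuna08}. The following standard fact serves only to show that the construction can be carried out.

\begin{fact}\label{fact:R}
If a real matrix $F$ is diagonalizable over $\Complex$ and has all its eigenvalues on the unit circle, then $F^{T}RF=R$ for some real symmetric $R>0$.
\end{fact}

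\begin{proof}
Choose an invertible $Z$ such that $ZFZ^{-1}$ is diagonal, hence unitary. Then $|ZFx|=|Zx|$ for all $x$. Let $R$ be the matrix of the positive definite quadratic form $x\mapsto|Zx|^{2}$ on real vectors.
\end{proof}

\begin{algorithm}[Tuna \cite{tuna08}]\label{alg:L}
If $A$ has no eigenvalue on the unit circle, set $L:=0$. Otherwise choose real matrices as follows.

\medskip\noindent
{\em Step 1:} Take an invertible $[U\ W]$ with $AU=UF$ and $AW=WG$, where the eigenvalues of $F$ lie on the unit circle and those of $G$ lie strictly inside it. (The blocks $W$ and $G$ may be absent.) Let $S$ be a matrix such that the rows of $SCU$ form a basis of the row space of $CU$.

\medskip\noindent
{\em Step 2:} Take a symmetric $R>0$ with $F^{T}RF=R$, and set $V:=UR^{-1/2}$.

\medskip\noindent
{\em Step 3:} Take $H$ whose rows form an orthonormal basis of the row space of $CV$.

\medskip\noindent
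{\em Step 4:} Set $L:=UFR^{-1/2}H^{T}(SCVH^{T})^{-1}S$.
\end{algorithm}

In \cite{tuna08} it is assumed, without loss of generality, that $CU$ has full row rank. In that case $S$ is invertible and cancels, and Step~4 is the formula given there. We include $S$ so that the other case is covered explicitly. Note that $CU\neq0$ by (A2). The inverse in Step~4 exists because the rows of $SCV$ and of $H$ are bases of the same space.

\begin{theorem}[Tuna \cite{tuna08}]\label{thm:main}
Assume (A1) and (A2), and let $L$ be given by Algorithm~\ref{alg:L}. Let $\Lambda$ be connected and let $r$ satisfy \eqref{eqn:r}. Then the solutions of \eqref{eqn:system} under $u_{i}=Lz_{i}$ synchronize, exponentially fast, to the bounded trajectory
\[
\bar{x}(k):=A^{k}\sum_{j=1}^{p}r_{j}x_{j}(0)\,.
\]
\end{theorem}

\begin{proof}
Boundedness of $\bar{x}$ follows from (A1). If $A$ has no eigenvalue on the unit circle, then $L=0$, and $\bar{x}$ and all $x_{i}$ decay exponentially. Otherwise put $Q:=R^{1/2}FR^{-1/2}$ and $P:=H^{T}H$. By Step~2, $Q$ is orthogonal. By Step~3, $P$ is the orthogonal projection onto the row space of $CV$. We have
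\begin{equation}\label{eqn:three}
AV=VQ\,,\qquad CV=CVP\,,\qquad LCV=VQP\,,
\end{equation}
the last because $LCV=LCVP=VQH^{T}(SCVH^{T})^{-1}(SCVH^{T})H$.

The closed loop iterates the linear map $\M$ on $(\Complex^{n})^{p}$ given by
\[
(\M v)_{i}:=Av_{i}+LC\sum_{j}\lambda_{ij}(v_{j}-v_{i})\,.
\]
Since $r^{T}\Lambda=r^{T}$ and $\Lambda\one=\one$, we have $\sum_{i}r_{i}(\M v)_{i}=A\sum_{i}r_{i}v_{i}$. The subspace $\E:=\{v:\sum_{i}r_{i}v_{i}=0\}$ is therefore invariant under $\M$. The errors $e_{i}:=x_{i}-\bar{x}$ satisfy $e^{+}=\M e$ and $e(0)\in\E$. So it suffices to show that $\M$ has no eigenvalue of magnitude at least one on $\E$.

Let $v\in\E$ satisfy $\M v=\mu v$ with $|\mu|\geq1$, and write $v_{i}=V\xi_{i}+W\eta_{i}$. The range of $L$ lies in that of $V$, so comparing $W$-components gives $G\eta_{i}=\mu\eta_{i}$, which forces $\eta_{i}=0$. By \eqref{eqn:three} and the injectivity of $V$, the $\xi_{i}$ then satisfy \eqref{eqn:mode}. Lemma~\ref{lem:max} shows that the $P\xi_{i}$ are all equal, and their common value is $P\sum_{j}r_{j}\xi_{j}=0$. Thus $Cv_{i}=CVP\xi_{i}=0$ for all $i$, and $\M v=\mu v$ reduces to $Av_{i}=\mu v_{i}$. Now $CA^{k}v_{i}=0$ for all $k$, so (A2) gives $\mu^{k}v_{i}\to0$. Since $|\mu|\geq1$, we conclude that $v=0$.
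\end{proof}

For $n=m=1$ and $A=C=1$ the algorithm gives $L=1$, and the closed loop is $x^{+}=\Lambda x$. Theorem~\ref{thm:main} then reads $\Lambda^{k}\to\one r^{T}$. This is the classical consensus theorem, and it shows in particular that $r$ is unique.

\section{Dual problem}\label{sec:dual}

In the dual problem of \cite{tuna08} the full relative state is measured, but the input $u_{i}\in\Real^{m}$ acts through a matrix:
\begin{equation}\label{eqn:dual}
x_{i}^{+}=A^{T}x_{i}+C^{T}u_{i}\,,\qquad z_{i}=\sum_{j=1}^{p}\lambda_{ij}(x_{j}-x_{i})\,.
\end{equation}
Assumption (A2) now says that $(A^{T},\,C^{T})$ is stabilizable.

\begin{theorem}[Tuna \cite{tuna08}]
Under the hypotheses of Theorem~\ref{thm:main}, the solutions of \eqref{eqn:dual} under $u_{i}=L^{T}z_{i}$ synchronize to $(A^{T})^{k}\sum_{j}r_{j}x_{j}(0)$.
\end{theorem}

\begin{proof}
Define matrices $N_{\ell,k}$ by $(A+sLC)^{k}=\sum_{\ell}s^{\ell}N_{\ell,k}$, where $s$ is a scalar variable. In Kronecker notation $\M=I\otimes A+(\Lambda-I)\otimes LC$, so the $(i,\,j)$ block of $\M^{k}$ is
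\[
\Phi_{ij}(k)=\sum_{\ell=0}^{k}\big[(\Lambda-I)^{\ell}\big]_{ij}\,N_{\ell,k}\,.
\]
The dual closed loop is obtained by replacing $A$ and $LC$ with their transposes. This transposes each $N_{\ell,k}$, so the dual solutions are $x_{i}(k)=\sum_{j}\Phi_{ij}(k)^{T}x_{j}(0)$. Theorem~\ref{thm:main} says that $\Phi_{ij}(k)-r_{j}A^{k}\to0$ for all $i,\,j$. Transposing this limit proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{fax04}
J.~A. Fax and R.~M. Murray.
Information flow and cooperative control of vehicle formations.
{\em IEEE Transactions on Automatic Control}, 49:1465--1476, 2004.

\bibitem{horn85}
R.~A. Horn and C.~R. Johnson.
{\em Matrix Analysis}. Cambridge University Press, 1985.

\bibitem{lee06}
D.~Lee and M.~W. Spong.
Agreement with non-uniform information delays.
In {\em Proceedings of the American Control Conference}, 2006.

\bibitem{li11}
Z.~Li, Z.~Duan, and G.~Chen.
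Consensus of discrete-time linear multi-agent systems with observer-type protocols.
{\em Discrete and Continuous Dynamical Systems, Series B}, 16:489--505, 2011. arXiv:1102.5599.

\bibitem{lindvall92}
T.~Lindvall.
{\em Lectures on the Coupling Method}. Wiley, 1992.

\bibitem{moreau05}
L.~Moreau.
Stability of multiagent systems with time-dependent communication links.
{\em IEEE Transactions on Automatic Control}, 50:169--182, 2005.

\bibitem{pecora98}
L.~M. Pecora and T.~L. Carroll.
Master stability functions for synchronized coupled systems.
{\em Physical Review Letters}, 80:2109--2112, 1998.

\bibitem{ren05}
W.~Ren and R.~W. Beard.
Consensus seeking in multiagent systems under dynamically changing interaction topologies.
{\em IEEE Transactions on Automatic Control}, 50:655--661, 2005.

\bibitem{taussky49}
O.~Taussky.
A recurring theorem on determinants.
{\em American Mathematical Monthly}, 56:672--676, 1949.

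\bibitem{tuna08}
S.~E. Tuna.
Synchronizing discrete-time neutrally stable linear systems via partial-state coupling.
arXiv:0801.2945, 2008. Journal version: Synchronizing linear systems via partial-state coupling, {\em Automatica}, 44:2179--2184, 2008. Theorem numbers refer to the arXiv version.

\bibitem{tunact}
S.~E. Tuna.
Synchronizing continuous-time neutrally stable linear systems via partial-state coupling.
arXiv:0801.3185, 2008.

\bibitem{tunatv}
S.~E. Tuna.
Sufficient conditions on observability grammian for synchronization in arrays of coupled time-varying linear systems.
arXiv:0811.3496, 2008.

\bibitem{zhang17}
J.-L. Zhang, X.~Chen, and G.~Gu.
State consensus for discrete-time multi-agent systems over time-varying graphs.
arXiv:1710.03398, 2017.

\end{thebibliography}

\end{document}
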